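\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\x}{\vec x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Tuples of late points of arbitrary size]{Exact asymptotics for tuples of late points of arbitrary size for a two-dimensional simple random walk}
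\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okada (2019) found the growth exponent of the expected number of $j$-tuples of $\alpha$-late points of diameter at most $n^\beta$ in $\Z_n^2$, for fixed $j$ and $0<\alpha,\beta<1$. We replace the exponent by an asymptotic equivalent with explicit constants, for every $\alpha>0$ and every bound on the diameter. We also let $j$ grow with $n$ at an arbitrary rate. For $\beta<1$ we still obtain an asymptotic equivalent. For diameters $n^{1-o(1)}$, a case that contains the moments of the number of late points, we obtain an equivalent of the $j$th root. It has transitions at $j\asymp\log n$ and at $j\asymp(\log n)^2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about clusters of late points of a simple random walk in $\Z_n^2=\Z^2/n\Z^2$. A site is $\alpha$-late if it is still unvisited at $\alpha$ times the leading order of the cover time. We write $\cL_n(\alpha)$ for the set of such sites (see \eqref{late}) and study the mean of
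\begin{equation}\label{count}
N_j(r):=|\{\x\in\cL_n(\alpha)^j: d(x_i,x_l)\le r\text{ for all }1\le i,l\le j\}|,
\end{equation}
where $\x=(x_1,\dots,x_j)$. In particular, $E[N_j(n)]$ is the $j$th moment of $|\cL_n(\alpha)|$.

Brummelhuis and Hilhorst \cite{BH} computed the growth of the mean for pairs. Dembo, Peres, Rosen and Zeitouni \cite{DPRZ2} found the typical number of pairs and showed that it can be smaller than the mean by a power of $n$. Okada \cite{Ok}, answering a question of Dembo, determined $E[N_j(n^\beta)]$ up to a factor $n^{o(1)}$ for fixed $j$ and $0<\alpha,\beta<1$. This is the result that we improve.

Sharp results are known for several related quantities. Comets, Popov and Vachkovskaia \cite{CPV} identified the law of $\cL_n(\alpha)$ in a bounded window around a late point. Abe and Biskup \cite{AB} and Abe, Biskup and Lee \cite{ABL} proved that the unvisited sites of wired planar domains converge to Liouville measures. Zhou \cite{Zh} obtained the limit law of the cover time of $\Z_n^2$. Limit laws of this kind do not determine the mean of \eqref{count}, which for large $j$ is carried by rare events. Deviation probabilities of global events on the torus are the subject of the recent preprint \cite{Dev}.

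We have two aims. The first is to identify the factor $n^{o(1)}$. It is a constant in one of Okada's phases and a constant times $\sqrt{\log n}$ in the other. The second is to remove the assumption that $j$ is fixed. When $j$ is comparable to $\log n$, the points of a tuple begin to shield each other from the walk. When $j$ is comparable to $(\log n)^2$, the moments are governed by unvisited regions of macroscopic size. Neither effect appears for fixed $j$.

\section{Known results and main results}\label{main}

Let $d$ be the Euclidean distance on $\Z_n^2$ or on $\T^2=\R^2/\Z^2$. We write $a^+=a\vee1$, $a_+=a\vee0$ and $L=\log n$, and $a_n\sim a_n'$ means $a_n/a_n'\to1$. Let $(S_m)$ be the discrete-time simple random walk in $\Z_n^2$ started at $0$, and let $T_x=\inf\{m\ge1:S_m=x\}$. By \cite{DPRZ1}, $\max_xT_x/(nL)^2\to4/\pi$ in probability. For fixed $\alpha>0$, put
\begin{equation}\label{late}
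\cL_n(\alpha):=\{x\in\Z_n^2:T_x\ge t_n\},\qquad t_n:=\frac{4\alpha}{\pi}n^2L^2 .
\end{equation}
Throughout, $j=j(n)\ge2$ and $r=r(n)\in[1,n]$, and $\cT_j(r)$ is the set of all $\x\in(\Z_n^2)^j$ with $\diam\x\le r$. For $0\le s\le L$ define
\begin{gather*}
w_0(s):=L-\Bigl(1-\frac1j\Bigr)s,\qquad B(s):=\frac{2\alpha L^2}{jw_0(s)^2},\\
\Psi(s):=2L+2(j-1)s-\frac{2\alpha L^2}{w_0(s)} .
\end{gather*}
The function $B$ is increasing, $B(0)=2\alpha/j$, $B(L)=2\alpha j$, and
\begin{equation}\label{deriv}
\Psi'=(j-1)(2-B).
\end{equation}
Okada's theorem \cite[Theorem 2.1]{Ok} states that $E[N_j(n^\beta)]=n^{\hat\rho_j(\alpha,\beta)+o(1)}$ for fixed $j$ and $0<\alpha,\beta<1$, where
\[
\hat\rho_j(\alpha,\beta)=\frac1L\max_{[0,\beta L]}\Psi=
\begin{cases}
2+2(j-1)\beta-\frac{2\alpha j}{j-(j-1)\beta}&(\beta\le\beta_c),\\
2(j+1-2\sqrt{\alpha j})&(\beta\ge\beta_c),
\end{cases}
\qquad\beta_c:=\frac{j-\sqrt{\alpha j}}{j-1}.
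\]

Our results are expressed in terms of
\begin{gather*}
Z:=\int_0^{\log r}e^{\Psi(s)}\,ds,\qquad b_n:=\min\{2,B(\log r)\},\\
c_0:=\log\frac{2\sqrt\pi}{\Gamma(1/4)^2},\qquad\kappa:=\gamma_E+\tfrac12\log8,
\end{gather*}
where $\gamma_E$ is Euler's constant. Let $g$ be the solution with mean zero of $-\Delta g=2\pi(\delta_0-1)$ on $\T^2$. Let $\mathfrak a$ be the potential kernel of $\Z^2$. The capacity $\capa X$ of a finite set $X\subset\Z^2$ is the maximum of $\sum_{x,y}\nu(x)\nu(y)\mathfrak a(x-y)$ over probability measures $\nu$ on $X$. For $0\le b\le2$ set, with $y_1=0$ and $y_2,\dots,y_j\in\R^2$,
\[
C_j(b):=2(j-1)e^{b(jc_0+\kappa)}\int_{\diam\vec y\le1}\ \prod_{i<l}\Bigl(\frac{\diam\vec y}{|y_i-y_l|}\Bigr)^{2b/j}dy_2\cdots dy_j .
\]

\begin{thm}\label{T1}
Fix $\alpha>0$ and $j\ge2$.
\begin{enumerate}
\item[(i)] If $\alpha\le j$, $r\to\infty$, and either $r=o(n)$ or $\alpha j\ge1$, then
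\[
E[N_j(r)]\sim C_j(b_n)\,Z .
\]
\item[(ii)] If $\alpha j<1$ and $r/n\to R>0$, then
\[
E[N_j(r)]\sim n^{2j(1-\alpha)}e^{2\alpha j(c_0+\kappa)}\int_{\vec y\in(\T^2)^j,\ \diam\vec y\le R}\ \prod_{i<l}e^{4\alpha g(y_i-y_l)}\,d\vec y .
\]
\item[(iii)] If $r=r_\infty$ is constant, or if $\alpha>j$ and $r\to r_\infty=\infty$, then
\[
E[N_j(r)]\sim n^{2-2\alpha}e^{2\alpha(c_0+\kappa)}\sum_{\x\in(\Z^2)^j,\ x_1=0,\ \diam\x\le r_\infty}e^{-\pi\alpha\capa\{x_1,\dots,x_j\}} .
\]
For constant $r$, this holds even if $j$ depends on $n$.
\end{enumerate}
The integrals and the series converge.
\end{thm}

Every sequence $r(n)$ has a subsequence to which one of these cases applies. For constant $r$, case (iii) follows from \cite{CPV} once the one-point probability is known. In Okada's range the theorem reads as follows.

\begin{cor}\label{C1}
Fix $0<\alpha<1$, $0<\beta\le1$ and $j\ge2$. If $\beta<\beta_c\wedge1$, then
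\[
E[N_j(n^\beta)]\sim\frac{C_j(b)}{(j-1)(2-b)}\,n^{\hat\rho_j(\alpha,\beta)},\qquad b=\frac{2\alpha j}{(j-(j-1)\beta)^2}.
\]
If $\beta>\beta_c$, then
\[
E[N_j(n^\beta)]\sim\frac{\pi^{j-1}}{(j-1)!}\Bigl(\frac{\Gamma(1/j)}{\Gamma(1-1/j)}\Bigr)^{j}e^{2jc_0+2\kappa}(\alpha j)^{1/4}\sqrt{2\pi\log n}\;n^{\hat\rho_j(\alpha,\beta)} .
\]
If $\beta=\beta_c$, the last formula holds with an additional factor $1/2$.
\end{cor}

We now let $j$ grow. Below, $I_k$ denotes the modified Bessel function of the first kind.

\begin{thm}\label{T2}
Fix $\alpha>0$. Let $r\to\infty$ with $\log r/\log n\to\beta\in[0,1)$, and let $j\to\infty$ at any rate. Then, with $z=\sqrt{2j/\log r}$,
\[
E[N_j(r)]\sim|\cT_j(r)|\exp\biggl\{-\frac{2\alpha L^2}{w_0(\log r)}+\frac{2\alpha}{(1-\beta)^2}\Bigl(c_0+\log2+\frac{I_2(z)}{zI_1(z)}\Bigr)\biggr\}.
\]
\end{thm}

It remains to treat $j\to\infty$ with $r=n^{1-o(1)}$. Let $\cP$ be the set of probability densities $\rho$ on $\R^2$ for which $\rho\log\rho$ and $\rho\log(1+|u|)$ are integrable. Let $\cP_1$ consist of those whose support has diameter at most $1$. We identify densities with measures and write
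\[
H(\rho):=-\int\rho\log\rho,\qquad\cE(\nu):=\iint\log\frac1{|u-v|}\,\nu(du)\nu(dv).
\]
The integral $\cE(\rho)$ converges absolutely for $\rho\in\cP$. Put $W_0(\rho):=\cE(\rho)$ and, for $0<\tau\le\infty$,
\[
W_\tau(\rho):=\inf\Bigl\{\cE(f\rho)+\frac1\tau\int(f-1)^2d\rho:\ f\ge0\text{ bounded},\ \int f\,d\rho=1\Bigr\}.
\]
Finally, put
\[
F(b,\tau):=\sup_{\rho\in\cP_1}\{H(\rho)+bW_\tau(\rho)\}\qquad(0\le b\le2,\ 0\le\tau\le\infty).
\]
We check in the Appendix that $F$ is finite and that
\begin{equation}\label{values}
F(0,\tau)=\log\frac\pi4,\qquad F(2,0)=1+\log\pi,\qquad F(b,\infty)=\log\frac\pi4+b\log2 .
\end{equation}
For a Borel set $A\subset\T^2$, let $\lambda(A)$ be the infimum of $\int|\nabla\phi|^2$ over those $\phi\in H^1(\T^2)$ with $\|\phi\|_2=1$ that vanish a.e.\ on $A$.

\begin{thm}\label{T3}
Fix $\alpha>0$, and let $j\to\infty$ and $r\to\infty$.
\begin{enumerate}
\item[(i)] If $j=o(L^2)$, $b_n\to b\in[0,2]$ and $j/\log r\to\tau\in[0,\infty]$, then
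\[
E[N_j(r)]^{1/j}\sim e^{bc_0+F(b,\tau)}Z^{1/j}.
\]
\item[(ii)] Suppose that $j/L^2\to\sigma\in(0,\infty]$. If $r=o(n)$, then $E[N_j(r)]^{1/j}\sim\pi r^2/4$. If $r/n\to R>0$ with $R\ne1/\sqrt2$, then
\[
\frac{E[N_j(r)]^{1/j}}{n^2}\to\sup\Bigl\{|A|\exp\Bigl(-\frac{\alpha\lambda(A)}{\pi\sigma}\Bigr):\ \diam A\le R,\ \lambda(A)<\infty\Bigr\}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
In case (i), the proof shows that $e^{-o(j)}\le Z/\max_{[0,\log r]}e^\Psi\le L$. Hence, for $\log\log n\ll j\ll(\log n)^2$ and $j/\log n\to\tau$,
\[
E\bigl[|\cL_n(\alpha)|^j\bigr]^{1/j}\sim\frac{4\pi\,e^{F(2,\tau)}}{\Gamma(1/4)^4}\;n^{2(j+1-2\sqrt{\alpha j})/j}.
\]
So Okada's exponent stays correct in this whole range, while the constant $e^{F(2,\tau)}$ falls from $e\pi$ for $j\ll\log n$ to $\pi$ for $j\gg\log n$.
\end{rem}

The proof also identifies the tuples that carry the moments when $1\ll j\ll\log n$. Let $\mu$ be the law with density $\pi^{-1}(1+|u|^2)^{-2}$, and fix a metric for weak convergence on $\R^2\cup\{\infty\}$. We represent sites by points of $[-n/2,n/2)^2$.

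\begin{cor}\label{C2}
Let $j\to\infty$ with $j=o(\log n)$, and start the walk from the uniform distribution. Choose $\x\in(\Z_n^2)^j$ with probability proportional to $P(\x\in\cL_n(\alpha)^j)$. For every $\eps>0$, with probability tending to $1$, there are $y\in\Z_n^2$ and $\ell>0$ such that $j^{-1}\sum_i\delta_{(x_i-y)/\ell}$ is within $\eps$ of $\mu$.
\end{cor}

\begin{rem}
When both $j\to\infty$ and $r=n^{1-o(1)}$, we determine the mean only up to a factor $e^{o(j)}$. In Theorem \ref{T3}(ii) we leave out $R=1/\sqrt2$, the diameter of $\T^2$, where the constraint is discontinuous in $R$. We have no closed form for $F(b,\tau)$ when $b>0$ and $0<\tau<\infty$.
\end{rem}

We close this section with an outline of the proofs.

(I) \emph{Reduction to an energy.} For a set $X$ of any size, the probability that all of $X$ is late is close to $\exp(-2\alpha L^2/w(X))$, where $w(X)$ is the least Green energy of a probability measure on $X$. The number $1/w(X)$ is the torus version of Okada's sum of the entries of an inverse Green matrix. The spectral method behind this estimate is classical \cite[Chapter 3]{AF}, and Zhou \cite[Chapter I]{Zh} applies it to the torus with the same capacity.

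(II) \emph{Fixed $j$.} We bound $w$ by the energy of the uniform weights. A spanning tree inequality then restricts the sum to tuples whose mutual distances are comparable. This takes the place of the ultrametric matrices of \cite{Ok}, and what is left is a Riemann sum.

(III) \emph{Growing $j$.} At scale $e^s$, a tuple behaves like an attractive logarithmic gas with coupling $B(s)$. Such gases were analyzed in \cite{CLMP,Ki} below the critical coupling, which is $2$ in our normalization. There are two additional difficulties here. First, the optimal weights are no longer uniform. This produces the term $\tau^{-1}\int(f-1)^2d\rho$, as in the crushed ice problem \cite{RT}. Second, in Okada's second phase the dominant scale is the one at which the coupling is exactly critical, and the points are not confined. We measure each tuple at the first scale at which a disc holds more than half of its points. At that scale we prove an exponential moment bound beyond the critical coupling. It is a particle analogue of Aubin's improvement \cite{Au} of the Moser--Trudinger inequality.

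\section{Basic properties}

The constants $c,C>0$ may change from line to line. They may depend on $\alpha$, and they depend on $j$ only where $j$ is fixed. Let $\Pi$ be the transition matrix of the walk. On $\Z_n^2$, the inner product $\langle\cdot,\cdot\rangle$, the norm $\|\cdot\|$ and the mean $\bar\phi$ refer to the uniform probability measure.

\subsection{The Green's function}
Let $G$ be the function on $\Z_n^2$ with $\bar G=0$ and $(I-\Pi)G=\frac\pi2(\delta_0-n^{-2})$. The kernel $G(x-y)$ is positive semidefinite. We use two classical facts. First,
\[
\tfrac\pi2\mathfrak a(x)=\log|x|+\kappa+O(|x|^{-2})
\]
by \cite[Theorem 4.4.4]{LL}. Second, $\vartheta(u):=g(u)+\log|u|$ is continuous on $(-1,1)^2$, and Kronecker's limit formula gives $\vartheta(0)=-\log(2\pi\eta_D(i)^2)=c_0$. Here $\eta_D$ is Dedekind's function, for which $\eta_D(i)=\Gamma(1/4)/(2\pi^{3/4})$.

\begin{lem}\label{green}
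We have $G(\lfloor n\,\cdot\rfloor)\to g$ in $L^2(\T^2)$, so that $\|G\|\le C$. Uniformly in $|x|_\infty\le n/2$,
\[
G(x)=L+\kappa-\tfrac\pi2\mathfrak a(x)+\vartheta(x/n)+o(1).
\]
In particular, $G(0)=L+c_0+\kappa+o(1)$, and
\begin{equation}\label{Gexp}
G(x)=\log(n/|x|^+)+c_0+e_n(x),
\end{equation}
where $e_n$ is uniformly bounded, and $e_n(x)\to0$ as $|x|\to\infty$ with $|x|/n\to0$.
\end{lem}

\begin{proof}
For $0<|k|_\infty\le n/2$, the $k$th Fourier coefficient of $G$ is
\[
\tfrac\pi2\,n^{-2}\bigl(\sin^2(\pi k_1/n)+\sin^2(\pi k_2/n)\bigr)^{-1}.
\]
It is at most $C|k|^{-2}$ and tends to $(2\pi|k|^2)^{-1}$, the coefficient of $g$. This proves the $L^2$ convergence. The function $G(x)+\frac\pi2\mathfrak a(x)-L-\kappa-\frac\pi2|x/n|^2$ is discrete harmonic in $\{|x|_\infty<n\}$. After rescaling, it converges to $\vartheta(u)-\frac\pi2|u|^2$ in $L^2_{\rm loc}((-1,1)^2)$. The mean value inequality and the difference estimates for harmonic functions \cite[Section 6.3]{LL} make this convergence locally uniform.
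\end{proof}

\subsection{Hitting probabilities}
Let $X\subset\Z_n^2$ be nonempty. Let $p(X)$ be the probability that $X\subset\cL_n(\alpha)$ when $S_0$ is uniform. Let $1-\lambda_X$ be the largest eigenvalue of $\Pi_X:=1_{X^c}\Pi1_{X^c}$. For a signed measure $\nu$ write $G[\nu]:=\sum_{x,y}\nu(x)\nu(y)G(x-y)$, and put
\[
w(X):=\min\{G[\nu]:\ \nu\text{ a signed measure on $X$ of total mass }1\}.
\]
For a tuple $\x$, the symbols $p(\x)$, $w(\x)$ and $\lambda_{\x}$ refer to the set $\{x_1,\dots,x_j\}$. The law of $N_j(r)$ does not depend on the starting point, so
\begin{equation}\label{sum}
E[N_j(r)]=\sum_{\x\in\cT_j(r)}p(\x).
\end{equation}

\begin{lem}\label{hit}
The minimum $w(X)$ is attained by a probability measure. There are $c,C_0>0$ such that, for all large $n$, all $X$ and all $\eta>0$,
\begin{gather}
n^{-2}(1-\lambda_X)^{t_n}\le p(X)\le e^{2-t_n\lambda_X},\label{p1}\\
p(X)=\exp\Bigl(-\frac{2\alpha L^2}{w(X)}+O\Bigl(\frac{L^2}{w(X)^3}\Bigr)\Bigr)\quad\text{if }w(X)\ge C_0,\label{p2}\\
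p(X)\le e^2\exp\Bigl(-\frac{2\alpha L^2}{w(X)+\eta}\Bigr)+e^{2-c\eta L^2}.\label{p3}
\end{gather}
The constants do not depend on $|X|$.
\end{lem}

\begin{proof}
The case $X=\Z_n^2$ is trivial. Otherwise, let $\psi(y)$ be $n^{-2}$ times the expected entrance time into $X$ from $y$, with $\psi=0$ on $X$. Then $\nu:=n^{-2}-(I-\Pi)\psi$ is a probability measure on $X$, and $G*\nu=\frac\pi2(\bar\psi-\psi)$ is constant on $X$. Hence $G[\nu']=G[\nu]+G[\nu'-\nu]$ for every competitor $\nu'$. So $\nu$ is a minimizer, and $w:=w(X)=\frac\pi2\bar\psi$.

Write $\lambda=\lambda_X$ and $\Lambda=\frac2\pi n^2\lambda$, so that $t_n\lambda=2\alpha L^2\Lambda$. Let $\phi\ge0$ be a principal eigenfunction of $\Pi_X$ with $\|\phi\|=1$ and $\phi=0$ on $X$. We have
\[
\langle\psi,(I-\Pi)\psi\rangle=n^{-2}\bar\psi,\qquad\langle\phi,(I-\Pi)\psi\rangle=n^{-2}\bar\phi .
\]
The first identity and the Rayleigh principle give $\Lambda w\le1$. The second and the Cauchy--Schwarz inequality give $\bar\phi^2\le\Lambda w$. Moreover, $(I-\Pi)\phi=\lambda\phi-1_X\Pi\phi$ is the difference of two nonnegative functions, each with sum $n^2\lambda\bar\phi\le n^2\lambda$. Convolving with $G$ yields $\|\phi-\bar\phi\|\le2\Lambda\|G\|$. Therefore
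\begin{equation}\label{sandwich}
1-C\Lambda^2\le\bar\phi^2\le\Lambda w\le1 .
\end{equation}

With $m=\lceil t_n\rceil-1$ we have $p(X)=\langle1,\Pi_X^{m-1}1\rangle$. The norm of $\Pi_X$ is $1-\lambda$, and $\langle1,\Pi_X^k1\rangle$ is nonincreasing in $k$. Using the spectral expansion at the even number $k\in\{m-1,m\}$ for the lower bound, we get
\[
\bar\phi^2(1-\lambda)^m\le p(X)\le(1-\lambda)^{m-1}.
\]
Since $\bar\phi^2\ge n^{-2}$, this proves \eqref{p1}. By \eqref{sandwich}, $\Lambda=w^{-1}+O(w^{-3})$ and $\bar\phi^2=1+O(w^{-2})$. As $w\le G(0)\le CL$, this proves \eqref{p2}. Finally, \eqref{sandwich} gives $1/\Lambda\le w+C\Lambda$. So either $\Lambda\ge1/(w+\eta)$ or $\Lambda\ge\eta/C$, which proves \eqref{p3}.
\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

In Section \ref{est} we state four deterministic estimates, whose proofs are postponed to Section \ref{energy}. The theorems are deduced from them in the remaining subsections.

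\subsection{Some estimates for the proofs}\label{est}
Put
\[
s(\x):=\log(\diam\x)^+,\qquad U(\x):=s(\x)-\frac1{j(j-1)}\sum_{i\ne l}\log d(x_i,x_l)^+ .
\]
Note that $0\le U\le s$.

\begin{prop}\label{tree}
Fix $j\ge2$. For all $m\ge0$,
\[
\sum_{\x:\ m\le s(\x)<m+2}e^{(2j-1)U(\x)}\le Cn^2e^{2(j-1)m}.
\]
Moreover, $C_j$ is finite and continuous on $[0,2]$.
\end{prop}

For growing $j$ we work at a scale $\ell\in[1,n]$ and put
\[
Y(\x)=Y_\ell(\x):=w(\x)-w_0(\log\ell)-c_0 .
\]
Let $\cA(\ell)$ be the set of $\x\in\cT_j(\ell)$ with $d(x_1,0)\le\ell$. Let $\cB(\ell)$ be the set of $\x\in(\Z_n^2)^j$ such that
\[
|\{i:d(x_i,0)\le2\ell\}|>j/2,\qquad\max_l|\{i\ne l:d(x_i,x_l)^+\le\ell/e\}|\le j/2 .
\]
We often assume that
\begin{equation}\label{hyp}
j\to\infty,\qquad\ell\to\infty,\qquad\ell=o(n),\qquad j/\log\ell\to\tau\in[0,\infty].
\end{equation}

\begin{prop}\label{upper}
Let $b_n'\ge0$ and $b_n'\to b\in[0,2]$.
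\begin{enumerate}
\item[(a)] If \eqref{hyp} holds and $b<2$, then $\sum_{\cA(\ell)}e^{jb_n'Y}\le\ell^{2j}e^{j(F(b,\tau)+o(1))}$.
\item[(b)] If \eqref{hyp} holds and $b=2$, then $\sum_{\cB(\ell)}e^{jb_n'Y}\le\ell^{2j}e^{j(F(2,\tau)+o(1))}$.
\item[(c)] For all large $j$, all $\ell\in[1,n]$ and all $b'\in[1.9,2.1]$, we have $\sum_{\cB(\ell)}e^{jb'Y}\le(C\ell^2)^j$.
\end{enumerate}
\end{prop}

\begin{prop}\label{lower}
Given $b\in[0,2]$, $\tau\in[0,\infty]$ and $\eps>0$, there are $h,y\in\R$ and $c>0$ with $h+by\ge F(b,\tau)-\eps$ such that the following holds. Under \eqref{hyp} and for large $n$, at least $\ell^{2j}e^{jh}$ tuples in $\cA(\ell)$ satisfy $Y\ge y$ and $\diam\x\ge c\ell$.
\end{prop}

Let $\rho_\circ$ be the uniform density on a disc of diameter $1$.

\begin{prop}\label{typical}
Assume \eqref{hyp}, and let $\x$ be uniform on $\cA(\ell)$. Then $Y\to W_\tau(\rho_\circ)$ in probability, and for every $a>0$ the mean of $e^{aY}$ stays bounded.
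\end{prop}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $G\ge-C$, we have $w(\x)\ge L/j-C$. So \eqref{p2} gives $p(\x)\sim\exp(-2\alpha L^2/w(\x))$ uniformly in $\x$. By \eqref{Gexp},
\[
w(\x)\le\bar w(\x):=j^{-2}\sum_{i,l}G(x_i-x_l)=w_0(s-U)+O(1).
\]
Let $v,k\ge0$ be integers with $v\le\log r$. By Proposition \ref{tree} with $m=v+k$, at most $Cn^2e^{2(j-1)v-k}$ tuples have $\lfloor s-U\rfloor=v$ and $\lfloor U\rfloor=k$. Hence
\begin{equation}\label{dom}
\sum_{\x:\ \lfloor s-U\rfloor=v,\ \lfloor U\rfloor=k}p(\x)\le Ce^{\Psi(v)-k}.
\end{equation}
Next, fix $u>0$. If $U(\x)\le u$, then $G(x_i-x_l)=L-s+s1_{\{i=l\}}+O_u(1)$. The energy of a probability vector $(1/j+\delta_i)_{i\le j}$ is then at least $\bar w+s|\delta|^2-C_u|\delta|$. Thus
\begin{equation}\label{unif}
w(\x)=\bar w(\x)+O_u(1/s(\x))\qquad\text{if }U(\x)\le u .
\end{equation}

(i) By passing to subsequences we may assume that $b_n\to b$. Consider the probability measure $Z^{-1}e^{\Psi(s)}ds$ on $[0,\log r]$. We claim that under this measure
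\begin{equation}\label{conc}
B(s)\to b,\qquad s\to\infty,\qquad L-s\to\infty\qquad\text{in probability.}
\end{equation}
Note that $\Psi'$ is bounded and that $B'\asymp1/L$. If $b<2$, then $\Psi'\ge c$ on $[0,\log r]$, so $\log r-s$ is tight. Also $r=o(n)$, either by assumption or because $B(L)=2\alpha j\ge2$. This gives \eqref{conc}. If $b=2$, let $s_*$ maximize $\Psi$ on $[0,\log r]$. Since $B(0)\le2$, we have $B(s_*)=b_n\to2$. Hence $\Psi-\Psi(s_*)\to0$ within any bounded distance of $s_*$, and $Ze^{-\Psi(s_*)}\to\infty$. On the other hand, $\Psi(s)\le\Psi(s_*)-c(s-s_*)^2/L$. This gives \eqref{conc} again.

By \eqref{dom}, the tuples with $U>u$ contribute at most $Ce^{-u}Z$ to \eqref{sum}. For fixed $a$, the tuples with $U\le u$ and $s\notin[a,L-a]$ contribute $o(Z)$, by \eqref{dom} and \eqref{conc}. For the remaining tuples, \eqref{unif} and Lemma \ref{green} give
\[
w(\x)=w_0(s)+c_0+\kappa/j+(1-1/j)U+o(1),
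\]
where $o(1)$ refers to $n\to\infty$ followed by $a\to\infty$. Consequently
\[
p(\x)\sim\exp\Bigl(-\frac{2\alpha L^2}{w_0(s)}+B(s)\bigl(jc_0+\kappa+(j-1)U\bigr)\Bigr).
\]
Fix $x_1=0$, which produces a factor $n^2$. All mutual distances are now planar and at least $c_ue^s$, so the sum over $x_2,\dots,x_j$ is a Riemann sum. Lebesgue measure on $(\R^2)^{j-1}$ is the product of $2(j-1)e^{2(j-1)s}ds$, where $s=\log\diam\vec y$, and the image of Lebesgue measure on $\{\diam\vec y\le1\}$ under $\vec y\mapsto\vec y/\diam\vec y$. The sum is therefore
\[
(1+o(1))\int_a^{\log r\wedge(L-a)}C_j^{u}(B(s))\,e^{\Psi(s)}\,ds,
\]
where $C_j^u$ is $C_j$ with the integral restricted to $\{\prod_{i\neq l}(\diam\vec y/|y_i-y_l|)\le e^{j(j-1)u}\}$. By \eqref{conc} this equals $(C_j^u(b)+o(1))Z$. Now let $u\to\infty$.

(ii) Here $\Psi'\ge c$ on $[0,L]$ and $e^{\Psi(L)}=n^{2j(1-\alpha)}$. By \eqref{dom}, the tuples with $U>u$ or $s<L-a$ contribute at most $C(e^{-u}+e^{-ca})n^{2j(1-\alpha)}$. For the others, \eqref{unif} and Lemma \ref{green} give
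\[
w(\x)=\frac{L+c_0+\kappa}j+\frac2{j^2}\sum_{i<l}g\Bigl(\frac{x_i-x_l}n\Bigr)+o(1).
\]
Insert this in $\exp(-2\alpha L^2/w)$, pass to the limit in the Riemann sum, and let $u,a\to\infty$. The limit is finite by \eqref{dom}.

(iii) For a fixed finite set $X$, Lemma \ref{green} gives $w(X)=L+c_0+\kappa-\frac\pi2\capa X+o(1)$. Hence
\[
p(X)\sim n^{-2\alpha}e^{2\alpha(c_0+\kappa)}e^{-\pi\alpha\capa X}.
\]
If $r$ is constant, only finitely many sets $X\ni0$ occur, whatever $j$ is, and the claim follows. If $\alpha>j$, then $\Psi'\le-c$ and $e^{\Psi(0)}=n^{2-2\alpha}$. By \eqref{dom}, the tuples with $s>a$ contribute at most $Ce^{-ca}n^{2-2\alpha}$. Letting $a\to\infty$ proves the claim and the convergence of the series.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Apply Laplace's method to $Z$. If $\beta<\beta_c$, then $Z\sim e^{\Psi(\beta L)}/\Psi'(\beta L)$. Otherwise the maximum is at $\beta_cL$, where $\Psi''=-4(j-1)^2/(L\sqrt{\alpha j})$. So for $\beta>\beta_c$,
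\[
Z\sim\frac{(\alpha j)^{1/4}\sqrt{2\pi L}}{2(j-1)}\,n^{\hat\rho_j(\alpha,\beta)},
\]
and for $\beta=\beta_c$ we get half of this. The value of $C_j(2)$ is given in Lemma \ref{DF}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We shall use the tangent line inequality
\begin{equation}\label{tangent}
-\frac{2\alpha L^2}{v}\le-\frac{2\alpha L^2}{w_0(s)}+jB(s)\bigl(v-w_0(s)\bigr)\qquad(v>0,\ 0\le s\le L).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $j/\log r\to\tau\in[0,\infty]$, so that \eqref{hyp} holds with $\ell=r$. On $\cT_j(r)$ we have $w\ge\log(n/r)-C\ge cL$. By \eqref{sum}, \eqref{p2} and translation invariance, $E[N_j(r)]/|\cT_j(r)|$ is equivalent to the mean of $\exp(-2\alpha L^2/w)$ under the uniform law on $\cA(r)$. Since $jB(\log r)\to2\alpha/(1-\beta)^2$, Proposition \ref{typical} gives
\[
\exp\Bigl(\frac{2\alpha L^2}{w_0(\log r)}-\frac{2\alpha L^2}{w}\Bigr)\to\exp\Bigl(\frac{2\alpha}{(1-\beta)^2}\bigl(c_0+W_\tau(\rho_\circ)\bigr)\Bigr)
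\]
in probability. By \eqref{tangent} the left-hand side is at most $Ce^{CY_+}$, so it is uniformly integrable. Lemma \ref{disc} evaluates $W_\tau(\rho_\circ)$ and completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
\emph{Step 1: the relevant scales.} Let $s_*$ maximize $\Psi$ on $[0,\log r]$, and put $w_*=w_0(s_*)$. For large $n$ we have $B(s_*)=b_n$, so
\[
w_*=L\sqrt{2\alpha/(jb_n)}\ge L\sqrt{\alpha/j}\to\infty,\qquad L-s_*=w_*-s_*/j\sim w_* .
\]
Let $\Sigma:=\{\log r-k:k=0,1,\dots\}\cap[0,\infty)$. We define a set $J\ni s_*$ such that
\begin{equation}\label{Zprime}
Z':=\sum_{s\in\Sigma\cap J}e^{\Psi(s)}=Ze^{o(j)} .
\end{equation}
If $b<2$, take $J=\{\log r\}$. Then \eqref{Zprime} holds because $cj\le\Psi'\le2j$ on $[0,\log r]$.

If $b=2$, then $w_*\sim L\sqrt{\alpha/j}=o(L)$. Choose $\eps_n\to0$ with $\eps_n\ge2(2-b_n)$, $j\eps_n\to\infty$ and $\eps_n^2w_*\to\infty$. Define $s_\pm$ by $B(s_\pm)=2\pm\eps_n$, and take $J=[s_-,s_+\wedge\log r]$. On $[s_-,s_+]$ we have $w_0\sim w_*$ and $B'\asymp1/w_*$. Hence the length of $J$ tends to infinity, and \eqref{deriv} gives
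\begin{equation}\label{gap}
\Psi(s_\pm)\le\Psi(s_*)-cj\eps_n^2w_*,\qquad\Psi'(s_\pm)=\mp(j-1)\eps_n .
\end{equation}
Here the statements about $s_+$ are made, and used, only when $s_+<\log r$. On $J$ we have $|\Psi'|=o(j)$. Together with \eqref{gap} and concavity, this proves \eqref{Zprime}.

In both cases $Z'\ge e^{\Psi(s_*)-o(j)}$. Every sequence $s=s(n)\in J$ satisfies $B(s)\to b$, and $\ell=e^s$ satisfies \eqref{hyp}. So Propositions \ref{upper} and \ref{lower} apply uniformly in $s\in J$.

\emph{Step 2: the lower bound.} Let $s\in\Sigma\cap J$ and $\ell=e^s$, and consider the tuples of Proposition \ref{lower}. The lower bound in \eqref{p2} increases with $w$, and $L^2/w_0(s)^3=O(j/w_*)=o(j)$. So each of these tuples satisfies
\[
p(\x)\ge\exp\Bigl(-\frac{2\alpha L^2}{w_0(s)}+jb(c_0+y)-o(j)\Bigr).
\]
There are $c(n/\ell)^2$ disjoint translates of $\cA(\ell)$. The translated tuples thus contribute at least $\exp(\Psi(s)+j(bc_0+h+by-o(1)))$ to \eqref{sum}. Their diameters lie in $[c\ell,\ell]$, so each tuple is used for a bounded number of $s\in\Sigma$. Summing over $s$, using \eqref{Zprime} and letting $\eps\to0$ gives the lower bound.

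\emph{Step 3: the upper bound.} Fix $\eta\in(0,1)$ and apply \eqref{p3}. Its second term contributes at most $n^2(Cr^2)^{j-1}e^{2-c\eta L^2}$. The logarithm of the ratio of this quantity to $e^{\Psi(s_*)}$ is at most
\[
2j(\log r-s_*)+2\alpha L^2/w_*+Cj-c\eta L^2 .
\]
If $s_*<\log r$, then $b_n=2$ and $j(\log r-s_*)\le jw_*=L\sqrt{\alpha j}$. So the first three terms are $o(L^2)$, and this contribution is negligible because $j=o(L^2)$. It remains to sum
\[
q(\x):=\exp\bigl(-2\alpha L^2/(w(\x)+\eta)\bigr).
\]

For each $\ell\in[1,n]$ fix an $\ell$-net of $\Z_n^2$ with at most $C(n/\ell)^2$ sites. If $b<2$, cover $\cT_j(r)$ by the translates of $\cA(r)$ by the sites of the $r$-net. Then \eqref{tangent} with $s=\log r$ and Proposition \ref{upper}(a) give
\begin{equation}\label{qbound}
\sum_{\x\in\cT_j(r)}q(\x)\le Z'\exp\bigl(j(bc_0+F(b,\tau)+2\eta+o(1))\bigr).
\end{equation}

Let $b=2$. To $\x\in\cT_j(r)$ assign the least $s\in\Sigma$ for which some closed disc of radius $e^s$, centered at a site, contains more than $j/2$ coordinates of $\x$. Such an $s$ exists, since $\log r$ has this property. By minimality, $\x$ lies in a translate of $\cB(e^s)$ by a site of the $e^s$-net. For $s\in J$, \eqref{tangent} and Proposition \ref{upper}(b) bound the sum of $q$ over the tuples assigned to $s$ by
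\[
\exp\bigl(\Psi(s)+j(2c_0+F(2,\tau)+2\eta+o(1))\bigr).
\]
For $s<s_-$, use \eqref{tangent} at $s_-$, the identity
\[
w-w_0(s_-)=Y_{e^s}+c_0-(1-1/j)(s-s_-),
\]
and Proposition \ref{upper}(c). The sum is then at most $C^j\exp(\Psi(s_-)+\Psi'(s_-)(s-s_-))$. For $s>s_+$ the same bound holds with $s_+$ in place of $s_-$. By \eqref{gap} and $\eps_n^2w_*\to\infty$, the total over $s\in\Sigma\setminus J$ is eventually smaller than $e^{-aj}Z'$, for any fixed $a$. So \eqref{qbound} holds for $b=2$ as well. Let $\eta\to0$.
\end{proof}

The argument for $r\asymp n$ in part (ii) is in the spirit of Donsker and Varadhan \cite{DV}. It uses Lemma \ref{laplace} and the notation introduced in Section \ref{claims}.

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
Now $n^2=e^{o(j)}$. Suppose first that $r=o(n)$. Proposition \ref{upper}(a) with $b_n'=0$ gives $|\cT_j(r)|\le(\pi r^2/4)^je^{o(j)}$. If $X$ is a lattice disc of diameter $r$, then $w(X)\to\infty$, and \eqref{p2} gives $E[N_j(r)]\ge|X|^jp(X)=|X|^je^{-o(L^2)}$. This settles that case. From now on $r/n\to R>0$.

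\emph{Lower bound.} Let $\diam A\le R$, $|A|>0$ and $\lambda(A)<\infty$, and let $\phi\ge0$ be a minimizer for $\lambda(A)$. Choose a smooth $\phi_\eps$ with $\|\phi_\eps-\phi\|_{H^1}\le\eps^2$. Then $|A\cap\{\phi_\eps>\eps/2\}|\le4\eps^2$. Choose a compact set $A'\subset A\cap\{\phi_\eps\le\eps/2\}$ of density points of $A$ with $|A'|\ge|A|-5\eps^2$. Let $X$ be the set of sites $x$ with $d(x/n,A')\le1/n$, so that $|X|\ge n^2|A'|$.

We claim that $\diam X\le r$ for large $n$. This is clear if $R>1/\sqrt2$. Suppose that $R<1/\sqrt2$. If $u$ and $v$ are density points of $A$, then $A-A$ contains a neighborhood of $u-v$. The only local maximum of $d(0,\cdot)$ on $\T^2$ has the value $1/\sqrt2$, so $d(u,v)<R$. Thus $\diam A'<R$, and the claim follows.

For large $n$ the test function $(\phi_\eps(x/n)-\eps)_+$ vanishes on $X$. It gives $4n^2\lambda_X\le\lambda(A)+o(1)$ as $n\to\infty$ and then $\eps\to0$. The lower bound follows from $E[N_j(r)]\ge|X|^jp(X)$ and \eqref{p1}.

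\emph{Upper bound.} Apply Lemma \ref{laplace} with $\mathbb S=\T^2$, $u(x)=x/n$, uniform $\mu_n$, $K(x,y)=\log(n/d(x,y)^+)$, $A_n=\cT_j(r)$ and $\Theta_n=-t_n\lambda_{\x}/j\le0$. Take a regular sequence with limit $\rho$, and put $A=\{\rho>0\}\cap\supp\rho$. Then $\diam A\le R$, and $-\Ent(\rho)\le\log|A|$ by Jensen's inequality. In view of \eqref{p1}, this suffices when $\sigma=\infty$, because deleting a small disc from $A$ makes $\lambda(A)$ finite. When $\sigma<\infty$ we must also show that $\liminf4n^2\lambda_{\x}\ge\lambda(A)$.

Pass to a subsequence along which $4n^2\lambda_{\x}\to\lambda_*<\infty$. Let $\phi_n\ge0$ be the normalized principal eigenfunctions. Their piecewise linear interpolations have Dirichlet integrals $4n^2\lambda_{\x}$. By Rellich's theorem, a subsequence converges in $L^2$ to some $\phi\ge0$ with $\|\phi\|_2=1$ and $\int|\nabla\phi|^2\le\lambda_*$. It remains to prove that $\int\phi\,d\rho=0$.

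Regard $\rho_n$ as a measure on $\Z_n^2$. Then $G[\rho_n]\to g[\rho]:=\iint g(u-v)\rho(du)\rho(dv)$, which is finite. Indeed, the terms $i=l$ give $G(0)/j\to0$. For large $M$, the pairs with $K>M$ give at most $4D_M'$ in absolute value, where $D_M':=D_{M/2}$. Lemma \ref{green} applies to the other pairs.

Let $\rho^\eps$ be the convolution of $\rho$ with the heat kernel at time $\eps$, and let $\rho_n^\eps$ be its normalized restriction to the lattice. Since $\phi_n$ vanishes on $\supp\rho_n$, the Cauchy--Schwarz inequality for the Dirichlet form gives
\[
\Bigl(\int\phi_n\,d\rho_n^\eps\Bigr)^2\le\frac2\pi n^2\lambda_{\x}\,G[\rho_n^\eps-\rho_n].
\]
By Lemma \ref{green}, $G*\rho_n^\eps\to g*\rho^\eps$ uniformly after rescaling. In the limit we get $(\int\phi\,d\rho^\eps)^2\le C\,g[\rho^\eps-\rho]$. The right-hand side tends to $0$ with $\eps$, because $\sum_{k\ne0}|\hat\rho(k)|^2|k|^{-2}=2\pi g[\rho]<\infty$. Fatou's lemma gives $\int\phi\,d\rho=0$. Hence $\lambda(A)\le\lambda_*$.
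\end{proof}

\section{Energy argument}\label{energy}

In this section we prove Propositions \ref{tree}--\ref{typical} and Corollary \ref{C2}. Section \ref{claims} contains the lemmas that we need for $j\to\infty$, and Section \ref{proofs} applies them.

\subsection{Claims}\label{claims}
Let $\mathbb P$ and $\mathbb E$ refer to independent sites $x_1,\dots,x_j$ with a common law $\mu_n$. Let $K\ge0$ be a symmetric kernel on $\Z_n^2$ such that, for fixed $\zeta>1$ and $C_1$,
\begin{equation}\label{tail}
\mu_n\{y:K(x,y)\ge t\}\le C_1e^{-\zeta t}\qquad(x\in\Z_n^2,\ t\ge0).
\end{equation}
Write $K_{il}=K(x_i,x_l)$. For $M\ge0$ and $0<\theta\le1$ put
\[
D_M:=j^{-2}\sum_{i\ne l}(K_{il}-M)_+,\qquad\cN(\theta,M):=\Bigl\{\max_l|\{i\ne l:K_{il}>M\}|\le\theta j\Bigr\}.
\]
The first lemma says that on $\cN(\theta,M)$ the range of exponential moments grows by the factor $1/\theta$.

\begin{lem}\label{close}
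\begin{enumerate}
\item[(a)] If $0<a\theta<\zeta$, there are $C$ and $j_0$, depending only on $a,\theta,\zeta,C_1$, such that for $j\ge j_0$ and $M\ge0$,
\[
\mathbb E\bigl[e^{ajD_M};\cN(\theta,M)\bigr]\le\exp(Ce^{-\zeta M}j).
\]
\item[(b)] Let $j\to\infty$. For each $a>0$ there are sets $\cG_n$ of tuples such that $\mathbb P(\cG_n^c)\le e^{-aj}$ and $\lim_{M\to\infty}\limsup_n\sup_{\cG_n}D_M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose $a'\in(a\theta,\zeta)$, and then an integer $m$ such that, for large $j$,
\[
(1-1/j)^m\bigl(1-(1-\theta)^m\bigr)\ge a\theta/a' .
\]
Fix $\x\in\cN(\theta,M)$, and let $\mathcal I$ be the set of values of $m$ independent uniform indices in $\{1,\dots,j\}$. For $t\ge M$, the set $\{i\ne l:K_{il}>t\}$ has $jq$ elements, where $q=q_l(t)\le\theta$. The probability that $\mathcal I$ meets this set and misses $l$ is
\[
(1-1/j)^m-(1-1/j-q)^m\ge(1-1/j)^m\bigl(1-(1-q)^m\bigr)\ge aq/a',
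\]
where the last step uses concavity in $q$. Since $jD_M=\sum_l\int_M^\infty q_l(t)\,dt$, we obtain
\[
ajD_M\le a'\,E_{\mathcal I}\sum_{l\notin\mathcal I}\max_{i\in\mathcal I}(K_{il}-M)_+ .
\]
By Jensen's inequality, the expectation in (a) is at most
\[
E_{\mathcal I}\,\mathbb E\prod_{l\notin\mathcal I}\max_{i\in\mathcal I}e^{a'(K_{il}-M)_+}.
\]
Given $\mathcal I$ and $(x_i)_{i\in\mathcal I}$, the factors are independent. By \eqref{tail}, each has mean at most $1+mC_1a'(\zeta-a')^{-1}e^{-\zeta M}$. This proves (a).

(b) For $k\ge1$ put $\theta=1/(k(a+k+2))$. A union bound for $\cN(\theta,M)^c$, and part (a) with exponent $1/\theta$, give for large $M$ and $j$
\[
\mathbb P(D_M>1/k)\le j2^j(C_1e^{-\zeta M})^{\theta j}+\exp\bigl(-(a+k+2)j+C_ke^{-\zeta M}j\bigr).
\]
This is at most $e^{-(a+k)j}$ for some $M=M_k$ and all $j\ge j_k$. Let $\cG_n$ be the set on which $D_{M_k}\le1/k$ for every $k$ with $j_k\le j$.
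\end{proof}

Next, let $j\to\infty$. Suppose that maps $u$ from $\Z_n^2$ to a compact metric space $\mathbb S$ are given, and that the images of $\mu_n$ converge weakly to some $\mu_\infty$. Let $\Ent$ denote relative entropy with respect to $\mu_\infty$. Put $u_i=u(x_i)$ and $\rho_n=j^{-1}\sum_i\delta_{u_i}$. A sequence of tuples, defined along a subsequence of $n$, is \emph{regular with limit $\rho$} if
\[
\rho_n\to\rho,\qquad\Ent(\rho)<\infty,\qquad\lim_{M\to\infty}\limsup_nD_M=0 .
\]
The following is a version of the upper bound in Varadhan's lemma.

\begin{lem}\label{laplace}
Let $\Theta_n$ be functions on sets $A_n$ of tuples, and let $F_0\in\R$. Assume that $\mathbb E[e^{qj\Theta_n};A_n]\le C^j$ for some $q>1$. Assume also that every regular sequence in $A_n$, with limit $\rho$, satisfies $\limsup\Theta_n-\Ent(\rho)<F_0$. Then
\[
\limsup_nj^{-1}\log\mathbb E[e^{j\Theta_n};A_n]<F_0 .
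\]
\end{lem}

\begin{proof}
By H\"older's inequality there is $a>0$ such that any subset of $A_n$ of probability at most $e^{-aj}$ contributes at most $e^{j(F_0-1)}$. So we may restrict to the sets $\cG_n$ of Lemma \ref{close}(b).

Let $\rho$ be a probability measure on $\mathbb S$. Recall that $\Ent(\rho)$ is the supremum of $\int h\,d\rho-\log\int e^hd\mu_\infty$ over continuous $h$. By Markov's inequality, for each $y<\Ent(\rho)$ there is a neighborhood $\cU$ of $\rho$ with $\mathbb P(\rho_n\in\cU)\le e^{-yj}$ for large $n$. If $\Ent(\rho)=\infty$, take $y=a$.

If $\Ent(\rho)<\infty$, there are $\eps>0$ and a neighborhood $\cU$ such that, for large $n$,
\[
\Theta_n\le F_0+\Ent(\rho)-2\eps\qquad\text{on }A_n\cap\cG_n\cap\{\rho_n\in\cU\}.
\]
Otherwise a diagonal choice would give a regular sequence that violates the assumption. Take $y=\Ent(\rho)-\eps$ and shrink $\cU$. Then $\cU$ contributes at most $e^{j(F_0-\eps)}$. By compactness, finitely many of these neighborhoods cover all probability measures on $\mathbb S$.
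\end{proof}

For the rest of this section, $\mathbb S$ is the sphere $\R^2\cup\{\infty\}$, and $u(x)=x/\ell$ for $x\in[-n/2,n/2)^2$. With $\omega(u)=(1+|u|^2)^{1/2}$, $\omega_x=\omega(u(x))$ and a parameter $\gamma\in[7/2,9/2]$, we take
\[
K(x,y)=\log\frac{\ell\,\omega_x\omega_y}{d(x,y)^+},\qquad\mu_n(x)=\frac{\omega_x^{-\gamma}}{z_n\ell^2}.
\]
The normalizing constant satisfies $z_n\asymp1$ for all $\ell\in[1,n]$. If \eqref{hyp} holds and $\gamma\to4$, then $z_n\to\pi$ and $\mu_\infty=\mu$. In that case $\Ent(\rho)<\infty$ exactly when $\rho\in\cP$, and
\begin{equation}\label{ent}
\Ent(\rho)=-H(\rho)+\log\pi+4\int\log\omega\,d\rho .
\end{equation}
The triangle inequality gives $K\ge0$ and
\begin{equation}\label{lip}
|1/\omega_x-1/\omega_y|\le e^{-K(x,y)} .
\end{equation}

Condition \eqref{tail} holds with $\zeta=2\wedge(\gamma-2)$ and an absolute constant $C_1$. To see this, let $\delta=e^{-t}$ and consider the sites $y$ with $K(x,y)\ge t$. If $\delta\omega_x>1/2$, then \eqref{lip} gives $\omega_y\ge1/(3\delta)$, and such sites have mass at most $C\delta^{\gamma-2}$. If $\delta\omega_x\le1/2$, then $\frac23\omega_x\le\omega_y\le2\omega_x$ and $d(x,y)^+\le2\delta\ell\omega_x^2$. Such sites have mass at most $C\delta^2\omega_x^{4-\gamma}\le C\delta^\zeta$.

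We now express $Y$ through $K$. By \eqref{Gexp},
\begin{equation}\label{Gtilde}
\tilde G_{il}:=G(x_i-x_l)-\log(n/\ell)-c_0=K_{il}-\log\omega(u_i)-\log\omega(u_l)+e_n(x_i-x_l),
\end{equation}
and $\tilde G_{11}=\log\ell+O(1)$. Give the point $x_i$ the weight $f_i/j$, and put $v_f=j^{-1}\sum_i(f_i-1)^2$. Then
\begin{equation}\label{Yvar}
Y=\min_{f\in\R^j,\ \sum_if_i=j}\Bigl\{j^{-2}\sum_{i\ne l}f_if_l\tilde G_{il}+\frac{\tilde G_{11}}jv_f\Bigr\}+O(1/j).
\end{equation}
By Lemma \ref{hit}, some minimizer is nonnegative. The choice $f\equiv1$ shows that, for all $\ell\in[1,n]$,
\begin{equation}\label{Ycrude}
\tilde Y:=Y+2(1-1/j)\int\log\omega\,d\rho_n\le D_0+C .
\end{equation}

\begin{lem}\label{gamma}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(a)] Along a regular sequence with limit $\rho$, we have $\limsup\tilde Y\le W_\tau(\rho)+2\int\log\omega\,d\rho$.
\item[(b)] Suppose that all $u_i$ stay in a bounded set and that $\rho_n\to\rho\in\cP$. If $\tau=\infty$, suppose also that $\rho$ is uniform on a disc of diameter $1$, and that all $u_i$ are within $o(1)$ of this disc. Then $\liminf Y\ge W_\tau(\rho)$.
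\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $K_\infty(u,v)=\log(\omega(u)\omega(v)/|u-v|)$. Then $e^{-K_\infty}$ is the chordal distance, which is continuous on $\mathbb S^2$. The difference $e^{-K(x,y)}-e^{-K_\infty(u(x),u(y))}$ tends to $0$ uniformly. Indeed, it is at most $1/\ell$ in absolute value if $x$ and $y$ are both within $n/4$ of $0$, and at most $1/\ell+8\ell/n$ otherwise.

Let $f$ be a continuous real function on $\R^2$, equal to $1$ outside a compact set, with $\int f\,d\rho=1$. If $\tau=0$, take $f\equiv1$ and omit the terms containing $1/\tau$ below. Fix $h\in C_c(\R^2)$ with $\int h\,d\rho>0$. In \eqref{Yvar} use $f_i=f(u_i)+\delta_nh(u_i)$, where $\delta_n\to0$ is chosen so that $\sum_if_i=j$. We treat the terms in \eqref{Gtilde} one at a time.

Write $K=K\wedge M+(K-M)_+$, and let $n\to\infty$ and then $M\to\infty$. Regularity gives
\[
j^{-2}\sum_{i\ne l}f_if_lK_{il}\to\iint K_\infty\,d(f\rho)\,d(f\rho)=\cE(f\rho)+2\int f\log\omega\,d\rho .
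\]
The terms $e_n$ contribute $o(1)$, because $\rho$ has no atom in $\mathbb S$. The terms $\log\omega$, together with the correction in $\tilde Y$, give
\[
-\frac2j\sum_i\Bigl(f_i-1-\frac{f_i^2-1}j\Bigr)\log\omega(u_i)\to-2\int(f-1)\log\omega\,d\rho,
\]
since only points in a fixed compact set contribute. Hence
\[
\limsup\tilde Y\le\cE(f\rho)+\frac1\tau\int(f-1)^2d\rho+2\int\log\omega\,d\rho .
\]
Every bounded function with $\rho$-integral $1$ is a $\rho$-a.e.\ limit of a uniformly bounded sequence of such functions $f$. Dominated convergence gives (a).

(b) Take a nonnegative minimizer in \eqref{Yvar}, and put $\nu_n=j^{-1}\sum_if_i\delta_{u_i}$. Pass to a subsequence along which $Y$ tends to its lower limit and $\nu_n\to\nu$. Let $k_M(u)=M\wedge\log(1/|u|)$. By \eqref{Gexp}, $\tilde G_{il}\ge k_M(u_i-u_l)-o(1)$ uniformly; for this, consider separately distances below and above $\sqrt\ell$. Hence
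\[
Y\ge\iint k_M(u-v)\,\nu_n(du)\nu_n(dv)+\frac{\tilde G_{11}-M}jv_f-o(1).
\]
Letting $n\to\infty$ and then $M\to\infty$ gives
\[
\lim Y\ge\cE(\nu)+\limsup\frac{\log\ell}{j}\,v_f .
\]
If $\tau=\infty$, then $\nu$ is carried by a closed disc of diameter $1$. So $\cE(\nu)\ge\log2=W_\infty(\rho)$ by Lemma \ref{disc}.

Let $\tau<\infty$. We may assume that $\lim Y<\infty$. Then $v_f$ is bounded, and it tends to $0$ if $\tau=0$. For continuous $h$ we have $(\int h\,d(\nu_n-\rho_n))^2\le v_f\int h^2d\rho_n$. It follows that $\nu=f_\infty\rho$ with $\int(f_\infty-1)^2d\rho\le\limsup v_f$. If $\tau=0$, then $\nu=\rho$ and we are done. Otherwise, use the normalized truncations of $f_\infty$ in the definition of $W_\tau(\rho)$, and conclude by monotone convergence.
\end{proof}

\subsection{Proofs of the propositions}\label{proofs}

\begin{proof}[Proof of Proposition \ref{tree}]
Let $\ell=e^{s(\x)}$. Take a minimal spanning tree $\mathsf T$ on $\{1,\dots,j\}$ for the lengths $d_{il}=d(x_i,x_l)^+$. For $t<\ell/j$, the graph of the pairs with $d_{il}\le t$ is disconnected. A component with $k\le j-1$ vertices contains $k-1$ edges of $\mathsf T$ of length at most $t$. It contains at most $k(k-1)/2\le(j-1)(k-1)/2$ pairs. Integrating these counts against $dt/t$ gives
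\[
\sum_{i<l}\log\frac\ell{d_{il}}\le\frac{j-1}2\sum_{\{i,l\}\in\mathsf T}\log\frac\ell{d_{il}}+C .
\]
Therefore $e^{(2j-1)U}\le C\prod_{\{i,l\}\in\mathsf T}(\ell/d_{il})^{2-1/j}$. Sum over the finitely many trees, over $x_1$, and over the $j-1$ edge vectors, each of length at most $e^{m+2}$. Since $2-1/j<2$, each edge gives a factor of at most $Ce^{2m}$. This proves the first claim. The same argument in $\R^2$, with scaling, shows that $C_j(2)<\infty$. Continuity follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
For any set $A_n$ of tuples and any $b'\ge0$,
\begin{equation}\label{change}
\sum_{\x\in A_n}e^{jb'Y}=(z_n\ell^2)^j\,\mathbb E[e^{j\Theta_n};A_n],\qquad\Theta_n:=b'Y+\gamma\int\log\omega\,d\rho_n .
\end{equation}

(a) Take $\gamma=4$, so that $\zeta=2$, and $b'=b_n'$. On $\cA(\ell)$ all $|u_i|\le2$, so \eqref{Ycrude} gives $\Theta_n\le b_n'D_0+C$. As $b<2$, Lemma \ref{close}(a) with $\theta=1$ and $M=0$ verifies the moment condition of Lemma \ref{laplace}. A regular sequence in $\cA(\ell)$ has a limit $\rho\in\cP_1$. By Lemma \ref{gamma}(a) and \eqref{ent},
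\begin{equation}\label{key}
\limsup\Theta_n-\Ent(\rho)\le H(\rho)+bW_\tau(\rho)-\log\pi .
\end{equation}
So Lemma \ref{laplace} applies with any $F_0>F(b,\tau)-\log\pi$. Since $z_n\to\pi$, this proves (a).

(c) We first show that $\cB(\ell)\subset\cN(1/2,4)$. Let $\x\in\cB(\ell)$, fix $l$, and consider the indices $i\ne l$ with $K_{il}>4$. If $\omega(u_l)\ge3$, then \eqref{lip} gives $1/\omega(u_i)<1/3+e^{-4}<1/\sqrt5$, that is, $|u_i|>2$. If $\omega(u_l)<3$, then \eqref{lip} gives $\omega(u_i)<4$, and so $d(x_i,x_l)^+<12e^{-4}\ell<\ell/e$. In either case, the definition of $\cB(\ell)$ allows at most $j/2$ such indices.

Now take $\gamma=2b'(1-1/j)$. For large $j$ it lies in $[7/2,9/2]$, so \eqref{tail} holds with $\zeta=3/2$. With this choice $\Theta_n=b'\tilde Y$, and \eqref{Ycrude} gives $\Theta_n\le2.1D_4+C$. Since $1.1\cdot2.1\cdot\frac12<\frac32$, Lemma \ref{close}(a) yields
\begin{equation}\label{moment}
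\mathbb E[e^{1.1j\Theta_n};\cB(\ell)]\le C^j .
\end{equation}
Together with \eqref{change}, this proves (c).

(b) Keep the last choice of $\gamma$, with $b'=b_n'\to2$, so that $\gamma\to4$. The moment condition of Lemma \ref{laplace} is \eqref{moment}. Since $\Theta_n=b_n'\tilde Y$, Lemma \ref{gamma}(a) gives \eqref{key} with $b=2$ for every regular sequence. Its limit $\rho\in\cP$ may have unbounded support, but $H(\rho)+2W_\tau(\rho)\le F(2,\tau)$ still holds by Lemma \ref{Fvalues}. We conclude as in (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Choose $\rho\in\cP_1$ with $H(\rho)+bW_\tau(\rho)\ge F(b,\tau)-\eps/4$. If $\tau=\infty$, take $\rho=\rho_\circ$, which is optimal by Lemma \ref{Fvalues}. Put $h=H(\rho)-\eps/4$ and $y=W_\tau(\rho)-\eps/4$. The convex hull $Q$ of $\supp\rho$ has diameter at most $1$, and we may assume that $0$ is an interior point of $Q$. By Lemma \ref{gamma}(b), there are $c>0$ and a neighborhood $\cU$ of $\rho$ with the following property. For large $n$, every tuple in $\ell Q$ with $\rho_n\in\cU$ satisfies $Y\ge y$ and $\diam\x\ge c\ell$. Such tuples belong to $\cA(\ell)$.

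To count them, take $j$ independent uniform points of $Q$, multiply them by $\ell-\sqrt\ell$, and round them to the nearest sites. For large $n$ the resulting sites lie in $\ell Q$. By Sanov's theorem, $\rho_n\in\cU$ with probability at least $\exp(j(H(\rho)-\log|Q|-o(1)))$. Each tuple has probability at most $((\ell-\sqrt\ell)^2|Q|)^{-j}$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{typical}]
Take $\gamma=4$. Counting the tuples in one disc of diameter $\ell$ gives $|\cA(\ell)|\ge(\pi\ell^2/4)^je^{-o(j)}$. So the uniform law on $\cA(\ell)$ has density at most $C^j$ with respect to $\mathbb P$. By Lemma \ref{close}(a), the mean of $e^{jD_0}$ under this law is at most $C^j$. Jensen's inequality and \eqref{Ycrude} then bound the mean of $e^{aY}$. Also, the sets $\cG_n$ of Lemma \ref{close}(b), for a large value of the parameter there, have probability tending to $1$.

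By Jensen's inequality and the isodiametric inequality, $H(\rho)\le\log|\supp\rho|\le\log(\pi/4)$ on $\cP_1$. Equality holds only for translates of $\rho_\circ$. Apply \eqref{change} with $b'=0$, and Lemma \ref{laplace} with $F_0=-\log4$, to the tuples in $\cA(\ell)$ for which $\rho_n$ is at distance at least $\eps$ from all these translates. We find that such tuples form an exponentially small fraction of $\cA(\ell)$.

Hence there are sets of probability tending to $1$ in which every sequence has a regular subsequence whose limit is uniform on a disc of diameter $1$. Along this subsequence, the constraint $\diam\x\le\ell$ forces all $u_i$ to be within $o(1)$ of that disc. The two parts of Lemma \ref{gamma} give $Y\to W_\tau(\rho_\circ)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Here $r=n$, $b=2$ and $\tau=0$. Repeat Step 3 of the proof of Theorem \ref{T3}(i), summing only over the tuples for which no suitable $y$ and $\ell$ exist. The limit $\rho$ of a regular sequence of such tuples is not a translate of a dilate of $\mu$. Hence $H(\rho)+2\cE(\rho)<F(2,0)$, by the equality case of \eqref{HLS} below. The inequality in Lemma \ref{laplace} is strict. So, for these tuples, Proposition \ref{upper}(b) holds with a constant smaller than $F(2,0)$. This is uniform in $s\in\Sigma\cap J$, as one sees by choosing the worst $s$ for each $n$. Take $\eta$ small and compare with the lower bound of Step 2.
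\end{proof}

\section{Appendix}

\subsection{Computation of constants}
Let $\Omega(x)=\Gamma(x)/\Gamma(1-x)$. The formula of Dotsenko and Fateev \cite{DoF} and Aomoto \cite{Ao} states that
\begin{multline*}
\int_{\mathbb C^m}\prod_i|z_i|^{2a-2}|1-z_i|^{2a'-2}\prod_{i<l}|z_i-z_l|^{4q}\,dz\\
=m!\,\pi^m\prod_{k=0}^{m-1}\frac{\Omega((k+1)q)\,\Omega(a+kq)\,\Omega(a'+kq)}{\Omega(q)\,\Omega(a+a'+(m-1+k)q)}
\end{multline*}
in the domain where the integral converges.

\begin{lem}\label{DF}
We have $C_j(2)=2(j-1)e^{2jc_0+2\kappa}\,\pi^{j-1}\Omega(1/j)^j/(j-1)!$.
\end{lem}

\begin{proof}
By the decomposition of Lebesgue measure in the proof of Theorem \ref{T1}(i), the integral in $C_j(2)$ equals the volume $V$ of $\{\vec y:y_1=0,\ \prod_{i<l}|y_i-y_l|\le1\}$. It is finite by Proposition \ref{tree}. In complex notation, substitute $y_{i+2}=y_2z_i$ and integrate over $y_2$. This shows that $V$ is $\pi/(j-1)$ times the above integral with $m=j-2$, $a=a'=1-2/j$ and $q=-1/j$. We have
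\[
\Omega(x)\Omega(1-x)=1,\qquad\Omega(-x)=-\frac1{x^2\Omega(x)},\qquad\prod_{k=1}^{j-2}\Omega(k/j)=\Omega(1/j).
\]
So the product of the ratios $\Omega((k+1)q)/\Omega(q)$ is $\Omega(1/j)^{j-3}/((j-2)!)^2$, and each of the other three products is $\Omega(1/j)$. Thus $V=\pi^{j-1}\Omega(1/j)^j/(j-1)!$.
\end{proof}

\begin{lem}\label{disc}
With $z=\sqrt{2\tau}$, we have $W_\tau(\rho_\circ)=\log2+I_2(z)/(zI_1(z))$. The ratio is understood as its limit, which is $1/4$ at $\tau=0$ and $0$ at $\tau=\infty$.
\end{lem}

\begin{proof}
Let $0<\tau<\infty$, and put $f(u)=zI_0(2z|u|)/(2I_1(z))$ for $|u|\le1/2$. Then $\int f\,d\rho_\circ=1$ and $\Delta f=8\tau f$. The logarithmic potential $\varphi$ of $f\rho_\circ$ satisfies $\Delta\varphi=-8f$ in the disc and $\varphi=\log2$ on its boundary. So $\varphi+f/\tau$ is radial and harmonic, and hence equals the constant $\log2+I_0(z)/(zI_1(z))$. The functional defining $W_\tau$ is convex, because $\cE\ge0$ on compactly supported signed measures of mass zero. Therefore $f$ is a minimizer, and the minimum is this constant minus $1/\tau$. Now use $I_0(z)-I_2(z)=2I_1(z)/z$.

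For $\tau=0$, a direct computation gives $\cE(\rho_\circ)=\log2+1/4$. For $\tau=\infty$, use $\log2\le W_\infty(\rho_\circ)\le W_{\tau'}(\rho_\circ)$ and let $\tau'\to\infty$. The first inequality holds because the disc has logarithmic capacity $1/2$.
\end{proof}

The logarithmic Hardy--Littlewood--Sobolev inequality of Carlen and Loss \cite{CL} and Beckner \cite{Be} states that
\begin{equation}\label{HLS}
H(\rho)+2\cE(\rho)\le1+\log\pi\qquad(\rho\in\cP),
\end{equation}
with equality exactly for the translates of dilates of $\mu$.

\begin{lem}\label{Fvalues}
We have $F(2,\tau)=\sup_{\rho\in\cP}\{H(\rho)+2W_\tau(\rho)\}$. The function $F$ is finite and satisfies \eqref{values}, and $\rho_\circ$ attains $F(b,\infty)$.
\end{lem}

\begin{proof}
Let $\rho\in\cP$, let $m_R$ be its mass in $\{|u|\le R\}$, and let $\rho_R$ be $\rho$ conditioned on this disc. The functional $H+2W_\tau$ is invariant under dilations, so its value at $\rho_R$ is at most $F(2,\tau)$. As $R\to\infty$, $H(\rho_R)\to H(\rho)$ and $\cE(\rho_R)\to\cE(\rho)$. This proves the first claim for $\tau=0$.

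Let $\tau>0$, and let $f$ be nearly optimal for $W_\tau(\rho_R)$. Since $\cE(f\rho_R)\ge-\log2R$, we have $\tau^{-1}\int f^2d\rho_R\le C+\log2R$. The function $f1_{\{|u|\le R\}}/m_R$ is admissible for $\rho$, and its value exceeds that of $f$ by $(1/m_R-1)\tau^{-1}\int f^2d\rho_R$. This tends to $0$, because $(1-m_R)\log R\to0$. Hence $W_\tau(\rho)\le\liminf_RW_\tau(\rho_R)$, and the first claim follows.

Now \eqref{HLS} gives $F(2,0)=1+\log\pi$. On $\cP_1$ we have $0\le W_\tau\le\cE$, so $F(b,\tau)\le F(2,0)$. The isodiametric inequality gives $F(0,\tau)=\log(\pi/4)$.

For $F(b,\infty)$, let $\rho\in\cP_1$ and $A=\{\rho>0\}\cap\supp\rho$. We claim that
\begin{equation}\label{polya}
W_\infty(\rho)\le-\tfrac12\log(|A|/\pi).
\end{equation}
Let $A_\eta=A\cap\{\rho\ge\eta\}$ for small $\eta>0$. By Egorov's theorem there is a compact set $Q\subset A_\eta$, with $|Q|\ge|A_\eta|-\eta$, on which the Lebesgue density of $A_\eta$ converges to $1$ uniformly. By P\'olya's area inequality \cite[Theorem 5.3.5]{Ra}, the equilibrium measure $\nu$ of $Q$ satisfies $\cE(\nu)\le-\frac12\log(|Q|/\pi)$. Let $\nu_\eps$ be its convolution with the uniform law on $\{|u|\le\eps\}$. Then $\cE(\nu_\eps)\le\cE(\nu)$ by superharmonicity, and $\nu_\eps(A_\eta)\to1$ as $\eps\to0$. The measure $\nu_\eps$ conditioned on $A_\eta$ has the form $f\rho$ with $f$ bounded. Since $\log(2/|u-v|)\ge0$ on $(\supp\nu_\eps)^2$,
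\[
\cE(f\rho)+\log2\le\nu_\eps(A_\eta)^{-2}\bigl(\cE(\nu)+\log2\bigr).
\]
Letting $\eps\to0$ and then $\eta\to0$ proves \eqref{polya}.

Finally, $H(\rho)\le\log|A|$, $|A|\le\pi/4$ and $b\le2$. So \eqref{polya} gives
\[
H(\rho)+bW_\infty(\rho)\le\log(\pi/4)+b\log2 .
\]
By Lemma \ref{disc}, equality holds for $\rho_\circ$.
\end{proof}

\end{document}
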